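\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prb}{Problem}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\mathrm P}}
\def\cE{{\mathcal E}}
\def\epsilon{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\title{Periodic foldings of quadrilaterals with rational side lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Folding of quadrilaterals; Darboux porism; Pell equation; torsion point; roots of unity}
\begin{abstract}
We show that the folding of a euclidean, spherical or hyperbolic quadrilateral is periodic if and only if a certain polynomial Pell equation is solvable. This gives a condition of Cayley type in all three geometries.

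We then find all periodic spherical quadrilaterals whose side lengths are rational multiples of $\pi$. They come from three families and nineteen sporadic quadruples of angles, and their periods up to orientation are $2$, $3$ and $5$.

As a consequence, no non-flat spherical or hyperbolic quadrilateral with algebraic side lengths is periodic. For euclidean quadrilaterals with rational side lengths, the periods up to orientation are exactly $2$, $3$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Darboux porism}
Let $ABCD$ be a quadrilateral in the euclidean plane, on the unit sphere, or in the hyperbolic plane of curvature $-1$. Its sides may cross, and their lengths
\[
a_1 = AB, \quad a_2 = BC, \quad a_3 = CD, \quad a_4 = DA
\]
are positive (and less than $\pi$ on the sphere). The \emph{folding} $F_D$ reflects $D$ in the geodesic $AC$, and $F_C$ reflects $C$ in the geodesic $BD$. A folding is undefined if the ends of the diagonal are equal or antipodal.

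\begin{dfn}
A quadrilateral is \emph{$n$-periodic} if $(F_C \circ F_D)^n$ is defined at it and maps it to itself. It is \emph{$n$-periodic up to orientation} if the image is the quadrilateral itself or its reflection in $AB$. The smallest such $n$ are the \emph{period} and the \emph{non-oriented period}.
\end{dfn}

A quadrilateral is \emph{flat} if its vertices lie on a geodesic. Foldings do not move it, so we consider non-flat quadrilaterals only.

Darboux \cite{Dar79} proved that in the euclidean plane periodicity is a property of the side lengths; see \cite{Izo25} for a symplectic proof. Benoist and Hulin \cite{BH04} related foldings to the Poncelet porism. Izmestiev \cite[Theorem 4]{Izm} expressed the euclidean periodicity up to orientation by the vanishing of a Hankel determinant, and asked for spherical and hyperbolic conditions \cite[Problem 2]{Izm}. Dragovi\'c and Radnovi\'c \cite{DR25} gave a criterion for a general biquadratic curve and deduced the euclidean conditions that respect the orientation.

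Each of these criteria tests one value of $n$ at a time. In this article we first give a criterion that is common to the three geometries. Our main result solves it, for all $n$ at once, in rational side lengths on the sphere.

\subsection{The periodicity condition}
Let $h(x)$ stand for $x^2$ in the euclidean plane, for $2\cos x$ on the sphere, and for $2\cosh x$ in the hyperbolic plane. Put
\[
c_1 = h(a_1+a_3), \quad c_2 = h(a_1-a_3), \quad c_3 = h(a_2+a_4), \quad c_4 = h(a_2-a_4)
\]
and $R(t) = (t-c_1)(t-c_2)(t-c_3)(t-c_4)$.

\begin{thm}
\label{thm:Pell}
A non-flat quadrilateral is $n$-periodic up to orientation if and only if the numbers $c_j$ are distinct and there are $U, V \in \C[t]$ with
\begin{equation}
\label{eqn:Pell}
U^2 - RV^2 = 1, \quad \deg U = n.
\end{equation}
It is $n$-periodic if and only if, in addition, $U(c_1) = U(c_2)$.
\end{thm}

Equation \eqref{eqn:Pell} goes back to Abel \cite{Abe26}, and its relation to the Poncelet porism is known, see \cite{BZ06}. To turn it into a determinant, put
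\[
\alpha = \frac{c_1+c_2-c_3-c_4}2, \quad \beta = \frac{c_1-c_2+c_3-c_4}2, \quad \gamma = \frac{c_1-c_2-c_3+c_4}2.
\]
In the euclidean plane $\alpha = a_1^2+a_3^2-a_2^2-a_4^2$ and $\beta, \gamma = 2(a_1a_3 \pm a_2a_4)$. On the sphere
\[
\alpha = 2(\cos a_1 \cos a_3 - \cos a_2 \cos a_4), \quad \beta, \gamma = -2(\sin a_1 \sin a_3 \pm \sin a_2 \sin a_4).
\]
Up to sign, the same formulas with $\cosh$ and $\sinh$ hold in the hyperbolic plane.

\begin{thm}
\label{thm:Cayley}
If the $c_j$ are distinct, then the non-oriented period is the order of the point $P = (0, \alpha\beta\gamma)$ on the elliptic curve
\[
\cE \colon \quad Y^2 = (X+\alpha^2)(X+\beta^2)(X+\gamma^2).
\]
It equals $2$ if and only if $\alpha\beta\gamma = 0$. Otherwise let $\sum A_iX^i$ be the Taylor series of $Y$ at $P$. Then for $n \ge 3$ the quadrilateral is $n$-periodic up to orientation if and only if
\[
\det (A_{i+j})_{i,j=1}^{k} = 0 \ \text{ for } n = 2k+1, \qquad \det (A_{i+j+1})_{i,j=1}^{k-1} = 0 \ \text{ for } n = 2k.
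\]
\end{thm}

The euclidean case is Theorem 4 of \cite{Izm}, and the other two cases answer Problem 2 there. Theorems \ref{thm:Pell} and \ref{thm:Cayley} are proved in Sections \ref{sec:Space} and \ref{sec:Periodic}.

\subsection{Rational spherical quadrilaterals}
With real side lengths, every non-oriented period $n \ge 2$ occurs in each geometry, see Remark \ref{rem:All}. With rational ones almost none does. On the sphere write $c_j = 2\cos\theta_j$ with $\theta_j \in [0,\pi]$.

\begin{thm}
\label{thm:Sphere}
A non-flat spherical quadrilateral with side lengths in $\pi\Q$ is periodic if and only if the $\theta_j$ are distinct and one of the sets $\{\theta_j/\pi\}$, $\{1 - \theta_j/\pi\}$ appears in Table \ref{tab:List}.

The non-oriented periods of such quadrilaterals are exactly $2, 3, 5$, and the periods are exactly $2, 3, 4, 5, 6, 10$.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.45}
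\begin{tabular}{c|lll}
$n$ & \multicolumn{3}{l}{sets of angles, divided by $\pi$}\\
\hline
$2$ & $\{x, 1-x, y, 1-y\}$ & $\{\frac12, x-\frac13, x, x+\frac13\}$ & \\
& $\{0, \frac15, \frac35, \frac23\}$ & $\{0, \frac13, \frac35, \frac45\}$ & $\{0, \frac15, \frac13, \frac25\}$\\
& $\{\frac15, \frac13, \frac12, \frac35\}$ & $\{\frac15, \frac25, \frac12, \frac23\}$ & $\{\frac15, \frac13, \frac25, \frac12\}$\\
& $\{\frac17, \frac27, \frac13, \frac37\}$ & $\{\frac17, \frac13, \frac47, \frac57\}$ & $\{\frac13, \frac37, \frac57, \frac67\}$\\
& $\{\frac2{15}, \frac13, \frac25, \frac8{15}\}$ & $\{\frac2{15}, \frac13, \frac7{15}, \frac35\}$ & $\{\frac13, \frac8{15}, \frac35, \frac{13}{15}\}$\\
& $\{\frac1{15}, \frac15, \frac4{15}, \frac13\}$ & $\{\frac15, \frac13, \frac{11}{15}, \frac{14}{15}\}$ & $\{\frac4{15}, \frac13, \frac45, \frac{14}{15}\}$\\
\hline
$3$ & $\{0, x-\frac23, x, x+\frac23\}$ & $\{0, \frac15, \frac13, \frac35\}$ & $\{\frac15, \frac12, \frac35, \frac23\}$\\
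\hline
$5$ & $\{0, \frac1{12}, \frac14, \frac7{12}\}$ & $\{0, \frac5{12}, \frac34, \frac{11}{12}\}$ &
\end{tabular}
\medskip
\caption{The periodic cases and their non-oriented periods $n$. Here $x, y \in \Q$, and the entries are read modulo $2$ and up to sign.}
\label{tab:List}
\end{table}

For example, the side lengths $(\frac\pi8, \frac\pi3, \frac\pi8, \frac\pi4)$ give the non-oriented period $5$. The rows with $n = 2$ are the rational solutions of $\cos\theta_i + \cos\theta_j = \cos\theta_k + \cos\theta_l$, which were found by W{\l}odarski \cite{Wlo69}. The point of the theorem is that there are so few other cases, although the degree of the periodicity condition grows with $n$.

The proof, given in Sections \ref{sec:Mod2} and \ref{sec:Rational}, needs no computer. It shows that periodicity with any $n$ forces the single congruence $c_1+c_2+c_3+c_4 \equiv 0 \pmod 2$, which can be solved in roots of unity. Two ideas are borrowed. Stoll \cite{Sto} used the $2$-adic behavior of torsion points to solve problems of unlikely intersections in the Legendre family. Kedlaya, Kolpakov, Poonen and Rubinstein \cite{KKPR}, building on \cite{DZ02}, used relations modulo $2$ between roots of unity to classify tetrahedra with rational dihedral angles.

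\subsection{Algebraic and rational lengths}
Theorem \ref{thm:Sphere} also settles the case of lengths that are rational in the usual sense.

\begin{thm}
\label{thm:Algebraic}
A non-flat spherical or hyperbolic quadrilateral whose side lengths are algebraic numbers is not periodic.
\end{thm}

In the euclidean plane the answer follows from Mazur's theorem, which was applied to Poncelet polygons in \cite{LMT18}. The special position of $P$ on $\cE$ shortens Mazur's list.

\begin{thm}
\label{thm:Euclid}
Consider non-flat periodic euclidean quadrilaterals.
\begin{enumerate}
\item For rational side lengths, the non-oriented periods are exactly $2, 3, 4$, and the periods are exactly $2, 3, 4, 6, 8$.
\item For side lengths with rational squares, the non-oriented periods are exactly $2, 3, 4, 5, 6, 8$.
\end{enumerate}
\end{thm}

Theorems \ref{thm:Algebraic} and \ref{thm:Euclid} are proved in Section \ref{sec:App}.

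\section{The space of quadrilaterals in the three geometries}
\label{sec:Space}

\subsection{Notation}
\label{sec:Notation}
A non-flat quadrilateral with side lengths $a_i$ exists if and only if each $a_i$ is less than the sum of the other three and, on the sphere, this sum is less than $a_i + 2\pi$; compare \cite[Sections 2.1 and 7]{Izm}. We assume these inequalities. Together with the positivity of the lengths they give
\begin{equation}
\label{eqn:Ineq}
c_1 \ne c_4, \quad c_2 \ne c_3, \quad c_1 \ne c_2, \quad c_3 \ne c_4, \quad \frac{c_1-c_2}{c_3-c_4} > 0.
\end{equation}

Conversely, take four distinct numbers $\theta_j \ge 0$ (at most $\pi$ on the sphere), labeled so that $\theta_1$ and $\theta_3$ are the two largest. Then
\begin{equation}
\label{eqn:Realize}
a_1, a_3 = \frac{\theta_1 \pm \theta_2}2, \qquad a_2, a_4 = \frac{\theta_3 \pm \theta_4}2
\end{equation}
satisfy the inequalities, and $c_j = h(\theta_j)$.

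\subsection{The equation relating adjacent angles}
Fix $A$ and $B$. Let $\phi_A$, $\phi_B$ be the signed exterior angles at these vertices, and put $z = \tan\frac{\phi_A}2$, $w = \tan\frac{\phi_B}2$. The following equation is classical, see \cite{Izm}; we need its coefficients in a uniform shape.

\begin{lem}
The quadrilaterals with side lengths $a_i$ are the real points of the curve $\Gamma \subset \CP^1 \times \CP^1$ given by
\begin{equation}
\label{eqn:Biquad}
h_{11} z^2w^2 + h_{10} z^2 + h_{01} w^2 - 2Kzw + h_{00} = 0,
\end{equation}
where $h_{ij} = h(a_1 + (-1)^i a_4 + (-1)^j a_2) - h(a_3)$ and $K = c_3 - c_4$. Moreover,
\begin{equation}
\label{eqn:MN}
M := h_{00}h_{11} = (c_3-c_1)(c_3-c_2), \quad N := h_{01}h_{10} = (c_4-c_1)(c_4-c_2).
\end{equation}
\end{lem}
\begin{proof}
Attach the sides $a_4$ and $a_2$ to $AB$ at the angles $\phi_A$ and $\phi_B$. Expanding a scalar product (in the plane, in $3$-space, or in Minkowski space) gives
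\[
h(CD) = L(\cos\phi_A, \cos\phi_B) - \tfrac12 K \sin\phi_A \sin\phi_B,
\]
where $L$ is affine in each argument. The flat positions show that
\[
L((-1)^i, (-1)^j) = h(a_1 + (-1)^i a_4 + (-1)^j a_2).
\]
Every affine function $l$ satisfies $(1+z^2)\, l(\cos\phi_A) = l(1) + l(-1)z^2$. Hence the equation $h(CD) = h(a_3)$, multiplied by $(1+z^2)(1+w^2)$, is \eqref{eqn:Biquad}.

The product $(h(p+q) - h(r))(h(p-q) - h(r))$ is symmetric in $p, q, r$. For $h(x) = x^2$ it is Heron's polynomial, and in the other two cases it equals $h(p)^2 + h(q)^2 + h(r)^2 - h(p)h(q)h(r) - 4$. Take $p = a_1$, $q = a_2 \pm a_4$, $r = a_3$ and exchange $q$ with $r$ to obtain \eqref{eqn:MN}.
\end{proof}

When $F_C$ is defined, the possible positions of $C$ for a given $D$ are the intersection points of two circles centered at $B$ and $D$. So $F_C$ keeps $z$ and exchanges the two roots $w$ of \eqref{eqn:Biquad}. Likewise $F_D$ keeps $w$ and exchanges the two roots $z$. The reflection in $AB$ is $\rho(z,w) = (-z,-w)$.

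\subsection{Degenerate side lengths}
\begin{prp}
\label{prp:Degenerate}
If two of the $c_j$ coincide, then no non-flat quadrilateral is periodic.
\end{prp}
\begin{proof}
By \eqref{eqn:Ineq}, the only possible coincidences are $c_1 = c_3$ and $c_2 = c_4$.

Suppose that exactly one of them occurs. Then exactly one of $M$, $N$ vanishes. After inverting $z$ or $w$ or both, equation \eqref{eqn:Biquad} reads
\[
pz^2 + qw^2 - 2Kzw + r = 0,
\]
where $pq$ is the non-zero one of $M$, $N$. In both cases \eqref{eqn:MN} gives
\[
0 \ne \frac{pq}{K^2} = 1 - \frac{c_1-c_2}{c_3-c_4} < 1.
\]
If one of $z, w$ is infinite, then so is the other. So a non-flat quadrilateral is a finite non-zero vector $(z,w)$. The foldings are the linear maps $z \mapsto 2Kw/p - z$ and $w \mapsto 2Kz/q - w$. Their composition has determinant $1$ and trace $4K^2/(pq) - 2$, which exceeds $2$ in absolute value. It has no non-zero periodic vectors.

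Suppose that both coincidences occur. Then $\{a_1,a_3\} = \{a_2,a_4\}$ or, on the sphere, $\{a_1,a_3\} = \{\pi-a_2, \pi-a_4\}$. Replacing $C$ or $D$ by its antipode commutes with the foldings and reduces the second case to the first. In an infinite sequence of alternating foldings, both foldings are defined at every quadrilateral after the first, so that $A \ne C$ and $B \ne D$ there. But then $F_C$ moves $C$ to $A$ if $a_1 = a_2$, $a_3 = a_4$, and $F_D$ moves $D$ to $B$ if $a_1 = a_4$, $a_2 = a_3$. Hence there is no infinite sequence.
\end{proof}

\subsection{Non-degenerate side lengths}
From now on the $c_j$ are distinct. Then all $h_{ij}$ are non-zero. The foldings are defined at all real points of $\Gamma$, because equal or antipodal ends of a diagonal force $c_1 = c_3$.

\begin{prp}
\label{prp:Curve}
The curve $\Gamma$ is smooth of genus one, and $\rho$ is a translation of order $2$. The quotient $\Gamma/\rho$ is the curve
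\[
E \colon \quad y^2 = R(t).
\]
The map $T = F_C \circ F_D$ is a translation of $\Gamma$. The translation that it induces on $E$ takes one of the two points at infinity, $\infty_+$, to the other one, $\infty_-$.
\end{prp}
\begin{proof}
Put
\[
x = \frac{h_{11}}{h_{01}} z^2, \qquad t = \frac{c_3 + c_4x}{1+x}.
\]
As a quadratic equation in $w$, \eqref{eqn:Biquad} has the reduced discriminant $\Delta(z) = K^2z^2 - (h_{11}z^2 + h_{01})(h_{10}z^2 + h_{00})$. By \eqref{eqn:MN},
\begin{align*}
\frac{h_{11}}{h_{01}} \Delta &= K^2x - (1+x)(Nx+M) = -\prod_{j=1,2} \bigl((c_4-c_j)x + c_3-c_j\bigr)\\
&= -(1+x)^2(t-c_1)(t-c_2).
\end{align*}
Thus $\Delta$ has four simple roots, and $\Gamma$ is smooth of genus one. The involution $\rho$ has no fixed points on $\Gamma$ since $h_{ij} \ne 0$, so it is a translation. Each folding is the involution of a double cover of $\CP^1$ and so has the form $u \mapsto \mathrm{const} - u$ in the group law. Hence $T$ is a translation.

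Suitable constant multiples $\xi$ and $\eta$ of the functions
\[
\frac{(h_{11}z^2 + h_{01})w - Kz}{1+x} \quad \text{and} \quad \frac{z}{1+x}
\]
satisfy $\xi^2 = (t-c_1)(t-c_2)$ and $\eta^2 = (t-c_3)(t-c_4)$. The function field of $\Gamma$ is $\C(t,\xi,\eta)$. The involution $\rho$ changes the signs of both $\xi$ and $\eta$, and $F_C$ changes the sign of $\xi$ only. So $\Gamma/\rho = E$ with $y = \xi\eta$, and $F_C$ induces $y \mapsto -y$.

The two points with $w = \infty$ are $p = (z_0, \infty)$ and $\rho p$, where $h_{11}z_0^2 + h_{01} = 0$. They are exchanged by $F_D$, and $t(p) = \infty$. Call the image of $p$ in $E$ the point $\infty_+$. Then
\begin{equation}
\label{eqn:Tp}
Tp = F_C \rho p
\end{equation}
has the image $\infty_-$.
\end{proof}

\section{Periodic quadrilaterals}
\label{sec:Periodic}

\subsection{The Pell equation}
\begin{proof}[Proof of Theorem \ref{thm:Pell}]
By Proposition \ref{prp:Degenerate} we may assume that the $c_j$ are distinct. By Proposition \ref{prp:Curve}, a quadrilateral is $n$-periodic up to orientation if and only if $T^n \in \{\id, \rho\}$, that is, if and only if $n(\infty_- - \infty_+)$ is the divisor of a function $f$ on $E$.

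Such a function has the form $f = U + Vy$ with polynomials $U, V$. Its norm $U^2 - RV^2$ has no zeros or poles, so it can be scaled to $1$. Then $U = \frac12(f + f^{-1})$ has degree $n$. Conversely, a solution of \eqref{eqn:Pell} gives a function $U + Vy$ without finite zeros and poles, and its divisor is $\pm n(\infty_- - \infty_+)$. This proves the first statement.

Now let $T^n = \rho^k$ with $k \in \{0,1\}$, and write $\tau = F_C$. Choose $u_1, u_2 \in \Gamma$ with $t(u_j) = c_j$. These points and their images under $\rho$ are fixed by $\tau$. By Abel's theorem there is a function $g$ on $\Gamma$ with the divisor
\[
n(Tp - p) + k(u_1 - \rho u_1).
\]
By \eqref{eqn:Tp}, the function $g/(g \circ \tau)$ has the divisor $n(\tau\rho p + \tau p - \rho p - p)$. This is the pullback of $n(\infty_- - \infty_+)$, so the function is a constant multiple of $f$. Its value at $u_2$ is $1$. Its value at $u_1$ is $(-1)^k$, because $g$ vanishes there to order $k$ and $\tau$ changes the sign of a local coordinate. Since $f(u_j) = U(c_j) = \pm 1$, we obtain $U(c_1) = (-1)^k U(c_2)$.
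\end{proof}

\begin{lem}
\label{lem:Oriented}
Let $n$ be the non-oriented period of $ABCD$. Then the period is $n$ or $2n$. For odd $n$, one of $ABCD$ and $BCDA$ has period $n$ and the other has period $2n$. For $n = 2$, the period is $2$ if and only if $\alpha = 0$.
\end{lem}
\begin{proof}
The first claim holds since $T^n \in \{\id, \rho\}$. By \eqref{eqn:Pell}, the roots of $U-1$ of odd multiplicity are the $c_j$ with $U(c_j) = 1$. So for odd $n$ exactly one of the equalities $U(c_1) = U(c_2)$ and $U(c_3) = U(c_4)$ holds. The cyclic relabeling of the vertices exchanges them. For $n = 2$, the polynomials $U \pm 1$ split the $c_j$ into two pairs with equal sums, and such a splitting is unique.
\end{proof}

\subsection{The cubic curve}
We have
\begin{gather*}
\alpha^2 - \beta^2 = (c_1-c_4)(c_2-c_3), \quad \alpha^2 - \gamma^2 = (c_1-c_3)(c_2-c_4),\\
\beta^2 - \gamma^2 = (c_1-c_2)(c_3-c_4).
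\end{gather*}
So $\cE$ is smooth for any distinct complex $c_j$. Permuting the $c_j$, or applying an affine map to them, changes $\alpha^2, \beta^2, \gamma^2$ only by a permutation and a common factor. This does not affect the order of $P$.

\begin{proof}[Proof of Theorem \ref{thm:Cayley}]
Shift $t$ so that $R = t^4 + k_2t^2 + k_1t + k_0$. Then $\alpha, \beta, \gamma$ equal $c_1+c_2$, $c_1+c_3$, $c_1+c_4$. The birational substitution
\[
X = 2y + 2t^2 + k_2, \quad Y = 2Xt + k_1
\]
transforms $y^2 = R$ into $Y^2 = X^3 - 2k_2X^2 + (k_2^2-4k_0)X + k_1^2$. The right hand side is the resolvent cubic of $R$, with the roots $-\alpha^2, -\beta^2, -\gamma^2$. At the point at infinity where $y \sim t^2$ the function $X$ has a pole, and at the other one it vanishes. Thus $\infty_- - \infty_+$ corresponds to $\pm P$.

The point $P$ has order $2$ if and only if $Y(P) = 0$. Otherwise the determinants are Cayley's criterion for $nP = O$, as proved by Griffiths and Harris \cite{GH78} for a point with $X = 0$, $Y \ne 0$ on any smooth cubic $Y^2 = f(X)$.
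\end{proof}

\begin{rem}
\label{rem:All}
Take a real cubic with three real roots and a point of order $n \ge 2$ on its unbounded component. After a shift of $X$ this is a pair $(\cE, P)$ with real $\alpha, \beta, \gamma$. An affine map brings the corresponding $c_j$ into the range of $h$, and \eqref{eqn:Realize} yields a quadrilateral with non-oriented period $n$.
\end{rem}

\subsection{Small periods}
For a point $Q = (X,Y) \in \cE$ with $Y \ne 0$ put $u = X+\alpha^2$, $v = X+\beta^2$, $w = X+\gamma^2$. The duplication formula reads
\begin{equation}
\label{eqn:Double}
X(2Q) + \alpha^2 = \frac{(uv+uw-vw)^2}{4uvw},
\end{equation}
and symmetrically for $\beta$ and $\gamma$. Applied to $Q = P$, it gives the following.

\begin{lem}
\label{lem:Small}
Let $\alpha\beta\gamma \ne 0$. Then $P$ has order $3$ if and only if $\alpha^{-1} \pm \beta^{-1} \pm \gamma^{-1} = 0$ for some signs. It has order $4$ if and only if one of $\alpha^{-2}, \beta^{-2}, \gamma^{-2}$ is the sum of the other two.
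\end{lem}
\begin{proof}
The equation $X(2P) = 0$ becomes $\alpha^2(\beta \pm \gamma)^2 = \beta^2\gamma^2$. The equation $X(2P) = -\alpha^2$ becomes $\alpha^2\beta^2 + \alpha^2\gamma^2 = \beta^2\gamma^2$.
\end{proof}

Let $e_1, e_2, e_3$ be the elementary symmetric functions of $\alpha, \beta, \gamma$. If $e_3 \ne 0$, then the tangent at $P$ has the slope
\begin{equation}
\label{eqn:Slope}
\lambda = \frac{\alpha^2\beta^2 + \beta^2\gamma^2 + \gamma^2\alpha^2}{2\alpha\beta\gamma} = \frac{e_2^2}{2e_3} - e_1,
\end{equation}
and $X(2P) = \lambda^2 - \alpha^2 - \beta^2 - \gamma^2$.

\section{Congruences modulo two}
\label{sec:Mod2}
Congruences in this section and the next are taken in the ring of all algebraic integers.

\subsection{An obstruction to periodicity}
\begin{lem}
\label{lem:Adic}
Let the $c_j$ be distinct algebraic integers, and let $P$ have finite order.
\begin{enumerate}
\item The numbers $\alpha, \beta, \gamma$ are algebraic integers. Thus
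\begin{equation}
\label{eqn:Cong}
c_1 + c_2 + c_3 + c_4 \equiv 0 \pmod 2.
\end{equation}
\item If $e_3 \ne 0$, then $\lambda$ and $e_2^2/(2e_3)$ are integral at every prime above $2$. In particular, every such prime divides $e_2$.
\end{enumerate}
The signs of $\alpha, \beta, \gamma$ in the second part can be chosen arbitrarily.
\end{lem}
\begin{proof}
Fix a $2$-adic absolute value on the algebraic numbers. Suppose that a point $Q \ne O$ has $|u| > 1$. The differences $u-v$ and $u-w$ are integral. Hence $|v| = |w| = |u|$, and $uv+uw-vw = u^2 - (u-v)(u-w)$ has absolute value $|u|^2$. By \eqref{eqn:Double},
\[
|X(2Q) + \alpha^2| = |u|/|4| > |u|.
\]
Iterating, we see that $Q$ has infinite order.

So $u, v, w$ are integral at the primes above $2$ for each torsion point other than $O$. For $Q = P$ this proves the first part, since $2\alpha, 2\beta, 2\gamma$ are integers. For $Q = 2P$ it proves the second part by \eqref{eqn:Slope}.
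\end{proof}

\subsection{Short sums of roots of unity}
Let $G$ be the group of all roots of unity modulo $\pm 1$. An element of $G$ has a well-defined residue modulo $2$. A \emph{relation} is a finite subset of $G$ whose sum is $0$ modulo $2$. Every relation is a disjoint union of minimal non-empty ones.

Write $\mu_m$ for the group of $m$-th roots of unity; for odd $m$ we view it as a subgroup of $G$. Let $\zeta_m$ be a generator of $\mu_m$, and $\omega = \zeta_3$. For $J \subset \Z/\ell$ put
\[
S(\ell,J) = \{\zeta_\ell^j : j \notin J\} \cup \{\zeta_\ell^j\omega, \zeta_\ell^j\omega^2 : j \in J\}.
\]
Longer relations are treated in \cite{KKPR}. We include a proof of the case we need, following the method of \cite{CJ76, DZ02}.

\begin{lem}
\label{lem:Relations}
A minimal non-empty relation with at most $8$ elements is a translate of $\mu_3$ or of $S(\ell,J)$ with $\ell \in \{5,7\}$. In particular, no relation has $1$, $2$ or $4$ elements, and a relation with $3$ or $5$ elements is a coset of $\mu_3$ or $\mu_5$.
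\end{lem}
\begin{proof}
Translate the relation $S$ so that $1 \in S$. Let $S \subset \mu_{2n}/\pm1$, and let $m$ be the product of the odd primes dividing $n$. Representatives of the cosets of $\mu_{2m}$ in $\mu_{2n}$ form a basis of $\Z[\mu_{2n}]$ over $\Z[\mu_m]$. Hence the part of $S$ in each coset is a relation, and $S \subset \mu_m$ by minimality.

Take the least odd squarefree $m$ with $S \subset \mu_m$. Then $m > 1$; let $\ell$ be its largest prime factor. Write $S = \bigcup_{j=0}^{\ell-1} \zeta_\ell^j S_j$ with $S_j \subset \mu_{m/\ell}$. The elements $\zeta_\ell, \ldots, \zeta_\ell^{\ell-1}$ form a basis of $\Z[\mu_m]$ over $\Z[\mu_{m/\ell}]$, so the sums of the sets $S_j$ are congruent to each other modulo $2$. They are non-zero, for otherwise $S = S_0$ by minimality, contrary to the choice of $m$. Thus no $S_j$ is empty, and $\ell \le |S|$.

If $\ell = 3$, then $S = \mu_3$. This already proves the claims about relations with at most three elements. If $\ell \in \{5,7\}$, then some $S_j$ consists of one element $x$. The symmetric difference of any other $S_j$ with $\{x\}$ is a relation with at most three elements: for $\ell = 5$ it lies in $\mu_3$, and for $\ell = 7$ we have $|S_j| \le 2$. So each $S_j$ is $\{x\}$ or $\{x\omega, x\omega^2\}$.
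\end{proof}

\subsection{Sums of four cosines}
\begin{prp}
\label{prp:Cases}
Let $c_1, \ldots, c_4$ be distinct numbers of the form $\nu + \nu^{-1}$, with $\nu$ a root of unity, and let \eqref{eqn:Cong} hold. Then, up to order, one of the following takes place.
\begin{enumerate}
\item[(I)] The numbers are $c, -c, c', -c'$.
\item[(II)] The numbers are $c, -c, 0, \pm 2$.
\item[(III)] One number lies in $\{0, \pm2\}$. The others are $\pm r_1, \pm r_2, \pm r_3$, where $r_k = x\omega^k + (x\omega^k)^{-1}$ for a root of unity $x$.
\item[(IV)] The numbers outside $\{0, \pm2\}$ are $\pm(\nu + \nu^{-1})$, where $\nu$ runs through one of the lists
\[
\mathrm{(a)}\ \omega, \zeta_5, \zeta_5^2; \qquad \mathrm{(b)}\ \omega, \zeta_7, \zeta_7^2, \zeta_7^3; \qquad \mathrm{(c)}\ \omega, \zeta_5^2, \zeta_5\omega, \zeta_5\omega^2
\]
for some choice of the generator $\zeta_5$ or $\zeta_7$.
\item[(V)] The same as (IV), with $\pm i(\nu - \nu^{-1})$ in place of $\pm(\nu + \nu^{-1})$.
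\end{enumerate}
\end{prp}
\begin{proof}
The inversion in $G$ has the fixed points $1$ and $i$, which correspond to $c_j \in \{0, \pm 2\}$. Discard such $c_j$, and discard all pairs $c_j = -c_l$. The roots of unity $\nu^{\pm1}$ belonging to the remaining $k$ numbers form a relation $S$ with $2k$ elements. It is invariant under the inversion and contains no fixed point. By Lemma \ref{lem:Relations}, $k \in \{0,3,4\}$. The case $k = 0$ gives (I) and (II).

Let $k \ge 3$, and suppose that $S$ is not minimal. Then it is the union of a coset of $\mu_3$ and a coset of $\mu_3$ or $\mu_5$. An invariant set of odd size contains a fixed point, so neither coset is invariant. This excludes $\mu_5$, since $S$ cannot contain two cosets of it. Hence $S = x\mu_3 \cup x^{-1}\mu_3$, which is (III).

If $S$ is minimal, then $S = xS(\ell,J)$ with $(\ell,|J|)$ equal to $(5,1)$, $(7,1)$ or $(5,3)$. Only one coset of $\mu_\ell$ meets $S$ in a positive even number of elements, namely $x\mu_\ell$. So this coset is invariant and contains $1$ or $i$. After shifting $J$ we may take $x \in \{1, i\}$. Then $J = -J$, so that $J = \{0\}$ or, for a suitable $\zeta_5$, $J = \{0, \pm1\}$. We get (IV) for $x = 1$ and (V) for $x = i$.
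\end{proof}

\section{Rational spherical quadrilaterals}
\label{sec:Rational}
\begin{prp}
\label{prp:List}
Let $c_j = 2\cos\theta_j$ with distinct $\theta_j \in \pi\Q \cap [0,\pi]$. Then $P$ has finite order if and only if $\{\theta_j/\pi\}$ or $\{1-\theta_j/\pi\}$ appears in Table \ref{tab:List}, and the order is as shown there.
\end{prp}

By Lemma \ref{lem:Adic} it suffices to find the order of $P$ in the five cases of Proposition \ref{prp:Cases}. We are free to permute the $c_j$ and to change all their signs at once.

Triples $(\alpha,\beta,\gamma)$ are written up to order and signs. If $r_1+r_2+r_3 = 0$ and $\epsilon \in \{0, \pm1\}$, then the passage from the $c_j$ to the triple is
\begin{equation}
\label{eqn:Three}
\begin{aligned}
(2\epsilon, r_1, r_2, r_3) &\mapsto (\epsilon+r_1, \epsilon+r_2, \epsilon+r_3),\\
(2\epsilon, r_1, r_2, -r_3) &\mapsto (\epsilon, \epsilon-r_1, \epsilon-r_2).
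\end{aligned}
\end{equation}
If $r_0+r_1+r_2+r_3 = 0$, then
\begin{equation}
\label{eqn:Four}
\begin{aligned}
(r_0, r_1, r_2, r_3) &\mapsto (r_0+r_1, r_0+r_2, r_0+r_3),\\
(-r_0, r_1, r_2, r_3) &\mapsto (r_1, r_2, r_3),
\end{aligned}
\end{equation}
and negating two of the $r_k$ gives $\alpha\beta\gamma = 0$.

\subsection{The families: cases (I)--(III)}
\subsubsection{Case (I)}
Here $\alpha\beta\gamma = 0$, and the order is $2$. This is the first family in the table.

\subsubsection{Case (II)}
We may take the numbers $c, -c, 0, 2$, with the triple $(1, c-1, c+1)$. Write $c = \nu + \nu^{-1}$ and $u = c^2 - 1 = 1 + \nu^2 + \nu^{-2}$. If $u \ne 0$, then
\[
\lambda = \frac u2 + 1 + \frac 2u.
\]
For $P$ of finite order, Lemma \ref{lem:Adic} makes $u/2$ a unit at all primes above $2$. Then $u \equiv 0 \pmod 2$, and Lemma \ref{lem:Relations} gives $\nu^2 = \pm\omega^{\pm1}$. So in any event $c^2 \in \{1,3\}$. The quadruples $(0, 2, -1, 1)$ and $(2, 0, \sqrt3, -\sqrt3)$ are both of the form (III).

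\subsubsection{Case (III)}
Replacing $x$ by $-x$ negates all $r_k$. So we may assume that the $c_j$ are as in \eqref{eqn:Three} with $\epsilon \in \{0,1\}$. Put $r = r_3$; then $r_1+r_2 = -r$ and $r_1r_2 = r^2-3$.

For $(0, r_1, r_2, r_3)$ we have $e_2 = -3$, and $e_3 \ne 0$ since the $c_j$ are distinct. The order is infinite by Lemma \ref{lem:Adic}.

For $(0, r_1, r_2, -r_3)$ we have $e_3 = 0$. This is the second family of order $2$.

For $(2, r_1, r_2, r_3)$ we have $e_2 = 0$. Here $e_3 \ne 0$, for otherwise two of $\alpha, \beta, \gamma$ would vanish. By Lemma \ref{lem:Small} this is the family of order $3$.

For $(2, r_1, r_2, -r_3)$ the triple is $(1, 1-r_1, 1-r_2)$, so that
\[
e_2 = r(r+2), \quad e_3 = (r+2)(r-1).
\]
The values $r = \pm2$ give $r_1 = r_2$ and are excluded. The value $r = 1$ belongs to (I), and $r = 0$ belongs to the family of order $3$. For any other $r$, finite order implies that $r^2(r+2)/(2(r-1))$ is integral at the primes above $2$. Hence $r^3 \equiv 0 \pmod 2$.

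Now $r = x^{-1}(1 + x^2)$ is a unit at the primes above $2$ unless $-x^2$ has order $2^k$. In that case its valuation is $2^{1-k}$ times the valuation of $2$. Thus $k \le 2$, and only $r = \pm\sqrt2$ is left. For these values the curve is
\[
Y^2 = X^3 + (7+2r)X^2 + (8+2r)X + 2, \qquad P = (0,r).
\]
The tangent at $P$ has slope $1+2r$ and meets the curve again at $-2P = (2+2r, 10+7r)$. The tangent at this point has slope $3+r$, so
\[
X(4P) = (3+r)^2 - (7+2r) - 2(2+2r) = 0.
\]
Thus $4P = \pm P$ and $2P \ne \pm P$, and the order is $5$. These are the two sets in the last row of the table.

\subsection{Sporadic sums of cosines: case (IV)}
We use the following numbers.
\begin{itemize}
\item $\varphi = -(\zeta_5 + \zeta_5^{-1})$ and $\varphi' = 1 - \varphi = -\varphi^{-1}$ are the roots of $t^2 - t - 1$.
\item $s_1, s_2, s_3$ are the numbers $\zeta_7^k + \zeta_7^{-k}$, the roots of $t^3 + t^2 - 2t - 1$.
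\item $v, v'$ are the numbers $\nu + \nu^{-1}$ for $\nu = \zeta_5\omega, \zeta_5\omega^2$. They satisfy $v + v' = \varphi$ and $vv' = \varphi - 2$.
\end{itemize}
The lists (a), (b), (c) correspond to the vanishing sums with the terms
\[
(\varphi, \varphi', -1), \qquad (1, s_1, s_2, s_3), \qquad (1, \varphi^{-1}, -v, -v').
\]

First we collect the sign choices with $e_3 = 0$. In (a), by \eqref{eqn:Three}, these are:
\begin{itemize}
\item $\epsilon = 0$, with any one term negated;
\item $\epsilon = 1$, with no term negated;
\item $\epsilon = -1$, with $\varphi$ or $\varphi'$ negated.
\end{itemize}
This makes six sets. Negating two terms gives three sets in (b), and three sets for each of the two values of $\varphi$ in (c). These are the fifteen sporadic sets of order $2$.

The remaining sign choices are listed below, up to Galois conjugation. The triples come from \eqref{eqn:Three} and \eqref{eqn:Four}, and all of them have $e_3 \ne 0$.
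\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|l}
\text{list} & \epsilon & \text{negated} & (\alpha,\beta,\gamma) & \text{outcome}\\
\hline
\text{(a)} & 0 & \text{none} & (\varphi, \varphi', -1) & \text{order } 3\\
& 1 & -1 & (1, \varphi, \varphi') & \text{order } 3\\
& -1 & \text{none} & (\varphi, \varphi', 2) & e_2 = 1\\
& 1 & \varphi' & (1, \varphi', 2) & e_2 = 3\varphi'+2\\
& -1 & -1 & (1, \varphi^2, \varphi'^2) & \text{curve } \cE_1\\
\hline
\text{(b)} & & \text{none} & (1+s_1, 1+s_2, 1+s_3) & e_2 = -1\\
& & s_1 & (1, s_2, s_3) & e_2 = s_1^2 - 3\\
& & 1 & (s_1, s_2, s_3) & \text{curve } \cE_2\\
\hline
\text{(c)} & & \text{none} & (\varphi, 1-v, 1-v') & e_2 = \varphi - 2\\
& & 1 & (\varphi^{-1}, -v, -v') & e_2 = \varphi - 3\\
& & -v & (1, \varphi^{-1}, -v') & e_2 = \varphi^{-1} - \varphi v'\\
& & \varphi^{-1} & (1, v, v') & \text{curve } \cE_3
\end{array}
\]
The first two rows have order $3$ by Lemma \ref{lem:Small}, since $\varphi^{-1} + \varphi'^{-1} = -1$. They give the two sporadic sets of that order.

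Each displayed value of $e_2$ is a unit at the primes above $2$, so that Lemma \ref{lem:Adic} excludes finite order. Indeed, $\varphi$, $\varphi'$ and $1+s_1$ are units, and modulo $2$ we have
\[
3\varphi'+2 \equiv \varphi', \quad s_1^2 - 3 \equiv (1+s_1)^2, \quad \varphi-2 \equiv \varphi, \quad \varphi-3 \equiv \varphi'.
\]
Finally, $(\varphi^{-1} - \varphi v)(\varphi^{-1} - \varphi v') = 1 - 2\varphi = \pm\sqrt5$.

Three curves are left:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
& Y^2 = f(X) & \pm 2P\\
\hline
\cE_1 & X^3 + 8X^2 + 8X + 1 & (8, 33)\\
\cE_2 & X^3 + 5X^2 + 6X + 1 & (4, 13)\\
\cE_3 & X^3 + (6-\varphi)X^2 + (10-4\varphi)X + 5-3\varphi & (8\varphi+4,\ 35\varphi+22)
\end{array}
\]
On $\cE_1$ and $\cE_2$ the slopes at these points are $164/33$ and $47/13$. On $\cE_3$, the element $35\varphi+22$ of $\Z[\varphi]$ is a prime of norm $29$. Modulo this prime $\varphi \equiv 6$ and $f'(8\varphi+4) \equiv 7$, so the slope $f'/(2Y)$ is not integral at it.

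Hence $X(4P)$ is not integral at a prime above $11$, $13$ and $29$, respectively. But on a Weierstrass curve with integral coefficients, a torsion point other than $O$ is integral at every odd prime that is unramified in the field of definition \cite[Theorem VII.3.4]{Sil09}. So $P$ has infinite order on all three curves.

\subsection{Sporadic sums of sines: case (V)}
We show that the order is always infinite. Absorb the signs by inverting some of the listed roots of unity, so that $c_j = i(\nu_j - \nu_j^{-1})$. In (a) there is also the number $c_4 = 2\epsilon$; in (b) and (c) put $\epsilon = 0$. Let
\[
b_j = \nu_j + \nu_j^{-1}, \quad b = \frac12\sum b_j, \quad Z = \sum \nu_j^{-1}, \quad \sigma = \frac12(c_1+c_2+c_3+c_4).
\]
Then $\sigma = i(b - Z) + \epsilon$. With $\alpha, \beta, \gamma$ as defined in the Introduction, a direct expansion gives
\[
e_2 = 2c_1^2 - 2c_1\sigma - \sigma^2 + \sum_{j<l} c_jc_l.
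\]
The pair $(b, \sum_{j<l} b_jb_l)$ equals $(-1, 0)$ in (a), $(-1,-1)$ in (b), and $(\varphi-1, -\varphi)$ in (c). In the last case $b = \zeta_5^2 + \zeta_5^{-2}$ and $b^2 \equiv -\varphi \pmod 2$. Modulo any prime above $2$ we have $i \equiv 1$, and therefore
\[
\begin{array}{lll}
\text{(a)} & \sigma \equiv 1 + \epsilon + Z, & e_2 \equiv (1+\epsilon+Z)^2,\\[2pt]
\text{(b)} & \sigma \equiv 1 + Z, & e_2 \equiv Z^2,\\[2pt]
\text{(c)} & \sigma \equiv \zeta_5^2 + \zeta_5^{-2} + Z, \quad & e_2 \equiv Z^2.
\end{array}
\]

After cancellation modulo $2$, each of the sums on the right runs over a set of roots of unity of odd order. The set has four elements, with two exceptions. In (a) with $\epsilon = \pm1$ it has three elements and is not a coset of $\mu_3$. For $\sigma$ in (b) it has five elements and is not a coset of $\mu_5$. By Lemma \ref{lem:Relations}, none of the sums is divisible by $2$. Since $2$ is unramified in $\Q(\zeta_{105})$, each sum is non-zero modulo some prime above $2$.

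Thus $\sigma \ne 0$ for every choice of signs. The numbers $\alpha, \beta, \gamma$ are values of $\sigma$ for other choices of signs, so $e_3 \ne 0$. Also $e_2$ is a unit at some prime above $2$. By Lemma \ref{lem:Adic} the order of $P$ is infinite. Proposition \ref{prp:List} is proved.

\subsection{The classification}
\begin{proof}[Proof of Theorem \ref{thm:Sphere}]
The first statement follows from Propositions \ref{prp:Degenerate} and \ref{prp:List} and Theorem \ref{thm:Cayley}. Every set of four distinct angles in the table is realized by \eqref{eqn:Realize}. By Lemma \ref{lem:Oriented}, the periods lie in $\{2,3,4,5,6,10\}$, and $3, 6, 5, 10$ occur. The periods $2$ and $4$ are given by
\[
(\theta_1, \theta_2, \theta_3, \theta_4) = \tfrac\pi6(5,1,4,2) \quad \text{and} \quad \tfrac\pi6(5,2,4,1). \qedhere
\]
\end{proof}

\section{Applications}
\label{sec:App}

\subsection{Algebraic side lengths}
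\begin{proof}[Proof of Theorem \ref{thm:Algebraic}]
Suppose that the quadrilateral is periodic. Then the $c_j$ are distinct and $nP = O$ for some $n$. For distinct $c_j$, the latter condition is an equation $\Psi_n(c_1, \ldots, c_4) = 0$ with rational coefficients, obtained by evaluating the $n$-th division polynomial of $\cE$ at $P$.

Let $b_1, \ldots, b_m$ be a basis of the additive group generated by the side lengths. Put $x_k = e^{ib_k}$ on the sphere and $x_k = e^{b_k}$ in the hyperbolic plane. Then $c_j = C_j(x_1, \ldots, x_m)$, where $C_j$ is the sum of a Laurent monomial and its inverse. The Lindemann--Weierstrass theorem \cite[Theorem 1.4]{Bak75} says that exponentials of $\Q$-linearly independent algebraic numbers are algebraically independent. Hence $\Psi_n(C_1, \ldots, C_4)$ vanishes identically, while $\prod_{j<l}(C_j - C_l)$ does not.

The $m$-tuples of roots of unity in any neighborhood of $(1, \ldots, 1)$ are Zariski dense. Substituting a suitable one, we obtain distinct numbers $2\cos\theta_j$ with $\theta_j \in \pi\Q \cap [0, \frac\pi3)$ for which $P$ has finite order. This contradicts Proposition \ref{prp:List}, because every set in Table \ref{tab:List}, reduced to $[0,1]$, has an element $\ge \frac13$ and an element $\le \frac23$.
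\end{proof}

\subsection{Euclidean quadrilaterals}
By Mazur's theorem \cite{Maz77}, a finite group of rational points on an elliptic curve over $\Q$ has order at most $10$, or $12$, or $16$.

\begin{proof}[Proof of Theorem \ref{thm:Euclid}]
Let $n \ge 2$ be the non-oriented period.

If the side lengths are rational, then so are the $c_j$. On the curve $E$ with the origin $\infty_+$ all $2$-torsion is rational, and $\infty_-$ is twice the rational point $(c_1, 0)$. So the preimage under doubling of the group generated by $\infty_-$ consists of $4n$ rational points. Hence $n \le 4$.

If the $a_i^2$ are rational, then so are $\alpha$, $\beta\gamma$ and $\beta^2+\gamma^2$. Thus $\cE$, $P$ and the $2$-torsion point $(-\alpha^2, 0)$ are defined over $\Q$. We may assume $\alpha \ne 0$. Consider the $2$-isogeny $\cE' \to \cE$ dual to the quotient by $(-\alpha^2, 0)$. A rational point with $X + \alpha^2$ a non-zero square lies in the image of $\cE'(\Q)$ \cite[Proposition X.4.9]{Sil09}, and $P$ is such a point. So $\cE'(\Q)$ has a subgroup of order $2n$, and $n \in \{2,3,4,5,6,8\}$.

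It remains to give examples. The side lengths $(1,4,8,7)$ have $\alpha = 0$, and $(1,2,4,2)$ have $\gamma = 0$. Their periods are $2$ and $4$ by Lemma \ref{lem:Oriented}.

For the side lengths $(a,m,m,b)$ we have
\[
(\alpha^{-1} : \beta^{-1} : \gamma^{-1}) = (2m : a-b : a+b).
\]
By Lemma \ref{lem:Small}, $n = 3$ exactly when $m \in \{a,b\}$, and $n = 4$ when $m^2 = ab$. So $(1,1,1,2)$ and its cyclic shift have the periods $3$ and $6$, and $(1,2,2,4)$ has $n = 4$. In the latter case $(c_1, \ldots, c_4) = (9,1,36,4)$, and the identity
\[
(t-4)(t-9)(t-31)^2 - (t-1)(t-36)(t-19)^2 = 21600
\]
gives a solution of \eqref{eqn:Pell} with $U(1) = 1$ and $U(9) = -1$. The period is $8$.

Shifting $X$ so that $X(2P) = 0$ replaces $(\alpha:\beta:\gamma)$ by a new triple, to which Lemma \ref{lem:Small} applies again. By \eqref{eqn:Double}, for $(a,m,m,b)$ the new triple is
\[
\bigl(\tfrac12(a^2+b^2) - m^2 : m^2 + ab : m^2 - ab\bigr).
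\]
In the three examples below $m \notin \{a,b\}$, so that $n \ne 3$.
\begin{itemize}
\item For $(\sqrt3, \sqrt6, \sqrt6, \sqrt{10})$ the new triple is $(\frac12 : 6+\sqrt{30} : 6-\sqrt{30})$. So $2P$ has order $3$, and $n = 6$.
\item For $(1, \sqrt{10}, \sqrt{10}, \sqrt{28})$ it is $(\frac92 : 10+\sqrt{28} : 10-\sqrt{28})$. So $2P$ has order $4$, and $n = 8$.
\item For $(1, 2, 2, \sqrt{10})$ it is $(\frac32 : 4+\sqrt{10} : 4-\sqrt{10})$. One more doubling gives $(9 : 4+4\sqrt{10} : 4-4\sqrt{10})$, which is the triple of $P$ up to signs. Doubling preserves the differences of the squares, so $X(4P) = X(P)$ and $n = 5$.
\end{itemize}
In all these examples the $c_j$ are distinct and the inequalities of Section \ref{sec:Notation} hold.
\end{proof}

In particular, a non-flat euclidean quadrilateral with rational side lengths is periodic if and only if the $c_j$ are distinct and either $\alpha\beta\gamma = 0$ or one of the equations of Lemma \ref{lem:Small} holds.

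\section{Open questions}
\begin{prb}
By Theorem \ref{thm:Euclid}, a non-flat periodic quadrilateral with vertices in $\Z^2$ has non-oriented period $2$, $3$, $4$, $5$, $6$ or $8$. Which of these values are attained by such quadrilaterals?
\end{prb}

\begin{prb}
Is there a geometric explanation, for instance by a tiling of the sphere, of the two sets with non-oriented period $5$ in Table \ref{tab:List}?
\end{prb}

\end{document}
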